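\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
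\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\numberwithin{equation}{section}

\title[Categorified degree zero DT invariants]{Categorified degree zero Donaldson--Thomas invariants and the Calabi--Yau condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hilbert scheme of points of any smooth threefold is locally a critical locus. We study when the local sheaves of vanishing cycles can be glued. For a smooth projective variety $X$ of dimension at least three with $b_1(X)=0$, and $n\geq4$, we prove that they glue on $\Hilb^n(X)$ if and only if $X$ is a Calabi--Yau threefold. For four points, the resulting mixed Hodge modules correspond to holomorphic volume forms up to roots of unity. For an arbitrary threefold, we construct a canonical Hodge module on the space of subschemes equipped with a volume form. Finally, we show that the double exponential formula of Behrend, Bryan and Szendr\H oi is realized, for every $X$ of any dimension, by a direct summand of the intersection cohomology of the principal components of the Hilbert schemes.
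\end{abstract}

\maketitle

\section*{Introduction}

Let $Y$ be a complex scheme. A presentation of $Y$ as the critical locus of a function on a manifold gives a perverse sheaf of vanishing cycles, whose pointwise Euler characteristic is the Behrend function $\nu_Y$ of \cite{Be}. We say that a perverse sheaf on $Y$ is \emph{of vanishing cycle type} if, near each point where $Y$ is analytically a critical locus, it is isomorphic to the vanishing cycles of some local presentation. We use the same words for a mixed Hodge module whose underlying perverse sheaf has this property.

The Hilbert scheme of points of a smooth threefold $X$ is locally a critical locus, whether or not $X$ is Calabi--Yau. Behrend, Bryan and Szendr\H oi \cite{BBS} used this to define a virtual motive $[\Hilb^n(X)]_\vir$, stratum by stratum. After a change of variable, their formula reads
\begin{equation}\label{eq:BBS}
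\sum_{n\geq0}\LL^{\frac{dn}2}[\Hilb^n(X)]_\vir\,t^n
=\Exp\left(\frac{[X]\,t}{(1-\LL t)(1-\LL^2t)\cdots(1-\LL^{d-1}t)}\right),
\end{equation}
where $d=\dim X\leq3$, $\LL$ is the Lefschetz motive and $\Exp$ is the plethystic exponential.

Their paper leaves two problems open. The first, which they describe as their original aim \cite[\S3.4]{BBS}, is to lift the virtual motive to a mixed Hodge module on $\Hilb^n(X)$. The second is to find a meaning for the right hand side of \eqref{eq:BBS} when $d>3$. For projective Calabi--Yau threefolds, vanishing cycles have since been glued by Brav--Bussi--Dupont--Joyce--Szendr\H oi \cite{BBDJS} and by Kiem--Li \cite{KL}; Ricolfi--Savvas \cite{RS} compare the underlying d-critical structure with the local model. For $\C^3$, the cohomology was computed by Davison \cite{Da}. These results use a volume form, whereas \eqref{eq:BBS} does not involve the canonical bundle at all.

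In this paper, we show that the Calabi--Yau condition is forced. Let $X$ be smooth and projective, with $\dim X\geq3$ and $b_1(X)=0$, and let $n\geq4$. We prove (Corollary~\ref{cor:iff}) that
\[
\begin{array}{c}\Hilb^n(X)\text{ carries a perverse sheaf}\\ \text{of vanishing cycle type}\end{array}
\iff
\begin{array}{c}\dim X=3\text{ and}\\ K_X\cong\OO_X.\end{array}
\]
Thus there is no such sheaf for $\PP^3$, nor for a Calabi--Yau fourfold. The failure is not special to vanishing cycles. If $X$ is a projective threefold with $c_1(X)\neq0$ in rational cohomology, then \emph{no} perverse sheaf on $\Hilb^4(X)$ has both the Behrend function as its Euler characteristic and the Betti numbers predicted by \eqref{eq:BBS} (Theorem~\ref{thm:numerical}).

The key case is that of four points. Here the local Hodge module is a three-step extension, found by Dimca and Szendr\H oi \cite{DS}. We show that the obstruction to building it globally is a nonzero multiple of $c_1(K_X)$. When the obstruction vanishes, the Hodge module remembers how it was trivialized. For a projective Calabi--Yau threefold we obtain a bijection (Theorem~\ref{thm:volume})
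\[
\frac{\{\text{volume forms on }X\}}{\text{roots of unity}}
\ \cong\
\left\{\begin{array}{c}\text{Hodge modules of vanishing cycle type on}\\ \Hilb^4(X)\text{, equal to $\Q[12]$ on the smooth locus}\end{array}\right\}.
\]

For an arbitrary threefold and any $n$, we construct a canonical Hodge module on the space of pairs consisting of a subscheme and a volume form along it (Theorem~\ref{thm:canonical}). The construction uses neither derived geometry nor orientation data. Its main input is that the Behrend function is intrinsic. Pulling back along sections gives a perverse sheaf of vanishing cycle type whenever $K_X$ is topologically trivial, and a Hodge module whenever it is algebraically trivial. We do not settle the case where $n\geq5$ and the canonical class is nonzero torsion; see Remark~\ref{rem:torsion}.

Although vanishing cycles do not glue in general, formula \eqref{eq:BBS} always has a cohomological meaning. Let $H_n(X)\subset\Hilb^n(X)$ be the principal component, the closure of the locus of reduced subschemes. For $X$ of any dimension $d\geq2$, we find a direct summand (Theorem~\ref{thm:IH})
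\[
\Sym\Big(\bigoplus_{m\geq1}H^*(X)\otimes W_m\Big)\ \subset\ \bigoplus_{n\geq0}\IH^*(H_n(X))
\]
whose class is the Hodge realization of the right hand side of \eqref{eq:BBS}. The space $W_m$ has a basis of monomials $c_{m-1}c_{\lambda_1}\cdots c_{\lambda_{d-2}}$ in the Chern classes of the tautological bundle. For surfaces the summand is everything, by G\"ottsche--Soergel \cite{GS}. For Calabi--Yau threefolds it is isomorphic to the vanishing cycle cohomology (Theorem~\ref{thm:cohomology}).

\section{Hodge modules and finite schemes}

Throughout, $X$ is a smooth connected quasi-projective complex variety of dimension $d$. Sheaves have rational coefficients and functors are derived.

\subsection{Conventions}

By a \emph{Hodge module} on a scheme we mean an algebraic mixed Hodge module \cite{Sa1} on its reduction. These glue in the Zariski topology. A complex is \emph{pure} if its $j$-th cohomology module has weight $j$ for all $j$; it is then the direct sum of its shifted cohomology modules. For an irreducible variety $Y$ we put $I_Y=\IC_Y[-\dim Y]$, so that $\IH^*(Y)=H^*(Y,I_Y)$. We also write $\LL$ for the complex $\Q(-1)[-2]$.

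For a smooth variety $Y$, let $H^j_{\cH}(Y,\Q(1))=\Ext^j(\Q_Y,\Q_Y(1))$, computed in the derived category of Hodge modules. We will use the standard facts \cite{Bei,Sa2}
\begin{equation}\label{eq:absolute}
H^1_{\cH}(Y,\Q(1))=\OO(Y)^*\otimes\Q,\qquad
c_1\colon\Pic(Y)\otimes\Q\hookrightarrow H^2_{\cH}(Y,\Q(1)).
\end{equation}
For projective $Y$ they come from the exponential sequence. The general case follows from the localization sequence of a smooth compactification.

\subsection{Finite schemes}

Let $\cA_n$ be the stack of finite flat schemes of degree $n$. The forgetful map $\Hilb^n(X)\to\cA_n$ is smooth, of relative dimension $dn$. Indeed, since $X$ is smooth, an embedding of a finite scheme in $X$ extends over any infinitesimal deformation of that scheme.

We write $\pi\colon\Hilb^n(X)\to\Sym^n(X)$ for the Hilbert--Chow morphism. For a line bundle $L$ on $X$, we write $L^{[n]}$ for the vector bundle with fiber $H^0(L|_Z)$ at $Z$.

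The scheme $\Hilb^n(\C^3)$ is the critical locus of $\operatorname{Tr}A[B,C]$ on the smooth variety of triples of matrices with a cyclic vector, modulo conjugation \cite[Prop.~2.1]{BBS}. Let $\Phi_n$ be the Hodge module of vanishing cycles, Tate twisted to have weight $3n$ on the locus of reduced subschemes. Its pointwise Euler characteristic is the Behrend function. Recall from \cite{Be} that $q^*\nu_B=(-1)^r\nu_F$ if $q\colon F\to B$ is smooth of relative dimension $r$.

\subsection{Descent}

The following lemma allows us to descend a sheaf knowing only its Euler characteristic.

\begin{lemma}\label{lem:descent}
Let $q\colon F\to B$ be smooth and surjective of relative dimension $r$. Let $P$ be a perverse sheaf on $F$ whose pointwise Euler characteristic is constant on the fibers.
\begin{enumerate}
\item Analytically locally on $F$, every subquotient of $P$ has the form $q^*P_0[r]$.
\item If the fibers are connected and simply connected, then $P\cong q^*P_0[r]$ for a perverse sheaf $P_0$ on $B$. The pair consisting of $P_0$ and this isomorphism is unique up to unique isomorphism. The same holds for Hodge modules.
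\end{enumerate}
\end{lemma}

\begin{proof}
Locally $F=B\times D$, where $D$ is a ball and $B$ is embedded in a manifold $M$. The characteristic cycle of $P$ depends only on its Euler characteristic, so it lies in the product of $T^*M$ with the zero section of $T^*D$. For perverse sheaves the characteristic cycle is effective and additive, and its support is the singular support. Hence every subquotient has singular support in the same set, and (1) follows from \cite[Prop.~5.4.5]{KS}.

For (2), recall that $q^*[r]$ is fully faithful, with right adjoint ${}^p\cH^{-r}q_*$ \cite[\S4.2]{BBD}. Let $P'$ be a simple subquotient of $P$. By (1) and the connectedness of the fibers, its support is $q^{-1}(S)$ for some $S$, and $P'$ is a shifted local system over $q^{-1}(S^\circ)$ for a smooth dense open set $S^\circ\subset S$. After shrinking $S^\circ$, the map $q$ is a topological fibration over it, and so induces an isomorphism of fundamental groups. Thus the local system descends, and so does its intermediate extension $P'$.

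It remains to see that the image of $q^*[r]$ is closed under extensions. For perverse sheaves $P_0,P_1$ on $B$, there is a triangle
\[
P_0\otimes K\to q_!q^!P_0\to P_0,
\]
where the stalks of $\cH^{-j}(K)$ are the reduced homology groups $\tilde H_j$ of the fibers. So $K$ lies in degrees $\leq-2$, and $P_0\otimes K$ lies in perverse degrees $\leq-2$. Therefore $\Hom(P_0\otimes K,P_1[1])=0$, and the map $\Ext^1(P_0,P_1)\to\Ext^1(q^!P_0,q^!P_1)$ is onto.

For Hodge modules, the adjunction maps are isomorphisms because they are so on the underlying perverse sheaves.
\end{proof}

\subsection{Complexes on symmetric products}

For a partition $\alpha=(n_1,\dots,n_k)$ of $n$, let $s_\alpha\colon X^k\to\Sym^n(X)$ be the finite map $(x_i)\mapsto\sum n_ix_i$. Let $G_\alpha$ be the group permuting equal parts. The configurations of distinct points form a $G_\alpha$-cover of a stratum $\Sym^n_\alpha(X)$. Given graded Hodge structures $V=(V_m)_{m\geq1}$, put
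\[
\cS_n(X;V)=\bigoplus_{\alpha\vdash n}\big(s_{\alpha*}\Q_{X^k}\otimes V_{n_1}\otimes\dots\otimes V_{n_k}\big)^{G_\alpha},
\]
with the Koszul sign rule. The term indexed by $\alpha$ is a sum of shifted intersection complexes of local systems on $\Sym^n_\alpha(X)$. We have
\begin{equation}\label{eq:fock}
\bigoplus_{n\geq0}H^*\big(\Sym^n(X),\cS_n(X;V)\big)=\Sym\Big(\bigoplus_{m\geq1}H^*(X)\otimes V_m\Big),
\end{equation}
and likewise with compact supports. For $d\geq2$ define
\[
W_m=\bigoplus_{m-1\geq\lambda_1\geq\dots\geq\lambda_{d-2}\geq0}\LL^{m-1+|\lambda|}.
\]
The $q$-binomial theorem gives $\sum_m[W_m]t^m=t\prod_{j=1}^{d-1}(1-\LL^jt)^{-1}$. Hence the generating series of the compactly supported cohomology of $\cS_n(X;W)$ is the Hodge realization of the right hand side of \eqref{eq:BBS}.

For $d=3$ we have $W_m=\LL^{m-1}\otimes H^*(\PP^{m-1})$. Davison's computation of the BPS sheaves of $\C^3$ \cite[\S5]{Da}, combined with the formula of Davison--Meinhardt for framed moduli spaces \cite[\S4]{DM}, gives
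\begin{equation}\label{eq:davison}
\pi_*\Phi_n[-3n]\cong\cS_n(\C^3;W).
\end{equation}
We use \eqref{eq:davison} only in the proof of Theorem~\ref{thm:cohomology}.

\section{The Hilbert scheme of four points}

\subsection{The local model}

Let $\Pf$ be the Pfaffian on the space $\C^{15}$ of skew $6\times6$ matrices. Its critical scheme $C$ is the reduced cone over $\Gr(2,6)$, of dimension $9$. We recall the following from \cite[\S2.4, \S3.3]{DS}; the description of the singularity goes back to Katz \cite{Ka}.

\begin{enumerate}
\item[(a)] The open set of $Z\in\Hilb^4(\C^3)$ for which $1,x_1,x_2,x_3$ is a basis of $\OO_Z$ is $\C^3\times C$. The first factor is the center of mass, and the scalars in $\GL_3$ act on $C$ by scaling.
\item[(b)] The stalk of $\IC_C$ at the vertex is $\Q$, $\Q(-2)$, $\Q(-4)$ in degrees $-9,-5,-1$.
\item[(c)] The sheaf of vanishing cycles of $\Pf$ is self-dual, and has a filtration with quotients $\Q_0$, $\IC_C$, $\Q_0$. Its stalk at the vertex has rank one in degrees $-9,-5,0$ and is zero otherwise.
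\item[(d)] On the smooth locus of $\Hilb^4(\C^3)$, we have $\Phi_4=\Q[12]$.
\end{enumerate}

A locally free algebra of rank four splits as $\OO\oplus E$, where $E$ is the kernel of the trace. So (a) says that $\cA_4=[C/\GL_3]$. The vertex is the algebra $\C[x_1,x_2,x_3]/\mathfrak m^2$.

Let $T\to\cA_4$ be a smooth map from a variety, and let $i\colon\Sigma\to T$ be the preimage of the vertex. Assume that $\Sigma$ is connected, of dimension $s$. Since the vertex is fixed by $\GL_3$, a local frame of $E$ defines a map $T\to C$ which is smooth near $\Sigma$. Thus $T$ is locally $C\times\C^s$ along $\Sigma$, and it is smooth elsewhere.

We compare $T$ with a universal example. For large $N$, let $T_N$ be the bundle with fiber $C$ associated with the universal quotient bundle on the Grassmannian $\Sigma_N$ of rank three quotients of $\C^N$. Let $T'\to T$ be the bundle of surjections $\C^N\to E$. We have smooth maps over $\cA_4$
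\begin{equation}\label{eq:roof}
T\longleftarrow T'\longrightarrow T_N.
\end{equation}
The preimage $\Sigma'$ of $\Sigma$ is the complement of a subset of large codimension in a vector bundle over $\Sigma$. So it has the same fundamental group as $\Sigma$, and the same ordinary and absolute Hodge cohomology in low degrees. Since $\Sigma_N$ is simply connected, (b) and duality give
\begin{equation}\label{eq:stalks}
\cH^{-s-1}(i^*\IC_T)=\Q_\Sigma(-4),\qquad\cH^{-s+1}(i^!\IC_T)=\Q_\Sigma(-5).
\end{equation}
These are the highest cohomology sheaf of $i^*\IC_T$ and the lowest of $i^!\IC_T$. We fix these identifications once for the cone $C$, and thereby for every $T$.

\subsection{Pfaffian objects}

The following discussion applies both to Hodge modules and to perverse sheaves. In the first case $H^j(\Sigma,\Q(1))$ means absolute Hodge cohomology. In the second it means ordinary cohomology, and we also allow $T$ to be a small analytic neighborhood of a point. Put
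\[
L_-=i_*\Q_\Sigma[s](-4),\qquad L_+=i_*\Q_\Sigma[s](-5).
\]
By adjunction and \eqref{eq:stalks}, the spaces $\Ext^1(\IC_T,L_-)$ and $\Ext^1(L_+,\IC_T)$ are one-dimensional, with generators $e_-$ and $e_+$. Their product is a class
\[
o(T)=e_-e_+\in\Ext^2(L_+,L_-)=H^2(\Sigma,\Q(1)).
\]

\begin{definition}
A \emph{Pfaffian object} on $T$ is an object $P$ with a filtration $P_1\subset P_2\subset P$ whose quotients are $L_-$, $\IC_T$, $L_+$, such that the extensions $P_2$ and $P/P_1$ are both non-split.
\end{definition}

The filtration is intrinsic: $P_1$ is the largest subobject, and $P/P_2$ the largest quotient, supported on $\Sigma$. The situation is formally that of biextensions of Hodge structures \cite{Ha}.

\begin{lemma}\label{lem:biext}
A Pfaffian object exists if and only if $o(T)=0$. In that case the isomorphism classes form a torsor under $H^1(\Sigma,\Q(1))$. A Pfaffian Hodge module has no nontrivial automorphism which is the identity off $\Sigma$.
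\end{lemma}

\begin{proof}
After rescaling, the two extension classes are $e_-$ and $e_+$. Let $P_2$ be the extension defined by $e_-$. Since $\Hom(L_+,\IC_T)=0$, we have an exact sequence
\[
0\to\Ext^1(L_+,L_-)\to\Ext^1(L_+,P_2)\to\Ext^1(L_+,\IC_T)\xrightarrow{\,e_-\,}\Ext^2(L_+,L_-).
\]
Pfaffian objects are given by lifts of $e_+$, which proves the first claim. The endomorphisms of $P_2$ are scalars. So an isomorphism between two such objects can be rescaled to be the identity on $P_2$. It is then the identity on $L_+$, because $e_+\neq0$. Thus different lifts give non-isomorphic objects. Finally, an automorphism as in the last claim differs from the identity by a map $L_+\to L_-$, which vanishes by weights.
\end{proof}

\begin{lemma}\label{lem:type}
A perverse sheaf on $T$ is of vanishing cycle type if and only if it is a shifted rank one local system off $\Sigma$ and is locally Pfaffian along $\Sigma$. An object of vanishing cycle type is the tensor product of a Pfaffian object with a rank one local system, or rank one variation of Hodge structure, on $T$.
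\end{lemma}

\begin{proof}
At smooth points we use the Morse--Bott lemma. At the vertex, (b) and (c) show that the stalk in degree $-1$ is nonzero for $\IC_C$ and zero for the vanishing cycles of $\Pf$. So the lower extension in (c) is non-split. By duality, the costalk in degree $1$ shows the same for the upper one. By Lemma~\ref{lem:moser} in the Appendix, the vanishing cycles of \emph{every} local presentation of $T$ along $\Sigma$ are therefore Pfaffian. Conversely, Pfaffian perverse sheaves are locally unique by Lemma~\ref{lem:biext}.

If $P$ is of vanishing cycle type, the intrinsic local filtrations glue. The restriction of $P$ to $T\setminus\Sigma$ is given by a rank one local system which is trivial near each point of $\Sigma$. It thus extends to a local system $\cL$ on $T$, and $P_2/P_1=\IC_T\otimes\cL$. In the Hodge case $\cL$ is a Tate twist of a local system of order at most two. For $P\otimes\cL^{-1}$, the extension classes identify the outer quotients with $L_-$ and $L_+$, by \eqref{eq:stalks}.
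\end{proof}

\subsection{Computing the obstruction}

\begin{proposition}\label{prop:obstruction}
There is a nonzero rational number $k$, independent of $T$, such that $o(T)=k\,c_1(E|_\Sigma)$.
\end{proposition}

\begin{proof}
In both theories, $H^2(\Sigma_N,\Q(1))$ is spanned by $c_1(E)$. The class $o$ is compatible with smooth pullback, so \eqref{eq:roof} gives the formula for some $k$.

To see that $k\neq0$, we work with perverse sheaves. Since $T_N\to\Sigma_N$ is locally trivial, we may change the base to $\PP^M$ for large $M$, with $E=\OO(1)^{\oplus3}$. Let $T$ now denote the resulting bundle of cones, let $j$ be the inclusion of $T\setminus\Sigma$, and let $u$ be the hyperplane class of $\Sigma=\PP^M$. We have
\[
T\setminus\Sigma=\big((C\setminus0)\times(\C^{M+1}\setminus0)\big)/\C^*.
\]
This is a bundle over $\Gr(2,6)$ with highly connected fibers. In low degrees it has the cohomology of $\Gr(2,6)$, and $u$ becomes the Pl\"ucker class up to sign. Consider the triangle
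\[
i^!I_T\to i^*I_T\to i^*j_*\Q.
\]
The cohomology sheaves of the first term start in degree $10$. Those of the second lie in degrees $0,4,8$. The third has hypercohomology $H^*(T\setminus\Sigma)$.

Let $b\in H^{10}(\Sigma,i^*I_T)$ be the image of the generator of $H^{10}(\Sigma,i^!I_T)$. It is nonzero because $H^9(\Gr(2,6))=0$, and it maps to zero in $H^{10}(\Gr(2,6))$. By definition, $o(T)$ is the image of $b$ under the truncation $i^*I_T\to\Q_\Sigma[-8]$.

Suppose that $o(T)=0$. Then $b$ comes from $H^{10}(\Sigma,\tau_{\leq4}\,i^*I_T)$. The hypercohomology of this truncation is generated over $\Q[u]$ in degrees $0$ and $4$. Hence $b=u^2b'$ for some nonzero
\[
b'\in H^6(\Sigma,i^*I_T)=H^6(\Gr(2,6)).
\]
So $u^2\colon H^6(\Gr(2,6))\to H^{10}(\Gr(2,6))$ has a kernel. As $\Gr(2,6)$ has dimension $8$, this contradicts the hard Lefschetz theorem.
\end{proof}

\begin{theorem}\label{thm:necessary}
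Let $d\geq3$ and $n\geq4$.
\begin{enumerate}
\item If $\Hilb^n(X)$ carries a perverse sheaf of vanishing cycle type, then $d=3$ and $c_1(X)=0$ in $H^2(X,\Q)$.
\item If it carries a Hodge module of vanishing cycle type, then $d=3$ and $K_X$ is torsion in $\Pic(X)$.
\end{enumerate}
For $n=4$, the converses of both statements hold.
\end{theorem}

\begin{proof}
First let $T=\Hilb^4(X)$. A point of $\Sigma$ is a point $x\in X$ together with a rank three quotient of $\mathfrak m_x/\mathfrak m_x^2$. Thus $\Sigma$ is a Grassmann bundle over $X$, and $E|_\Sigma$ is the universal quotient of $\Omega_X$. If $d>3$, then $c_1(E)$ is nonzero on the fibers. If $d=3$, then $\Sigma=X$ and $\det E|_\Sigma=K_X$. The case $n=4$ now follows from Lemmas~\ref{lem:biext} and~\ref{lem:type}, Proposition~\ref{prop:obstruction} and \eqref{eq:absolute}.

For $n>4$, fix $n-4$ distinct points of $X$, with complement $X'$. Adding these points embeds $\Hilb^4(X')$ in $\Hilb^n(X)$. Locally this embedding is the inclusion of a slice in a product with a manifold. By the local description in Lemma~\ref{lem:type}, an object of vanishing cycle type restricts, after a shift, to one on $\Hilb^4(X')$. Finally, $X$ and $X'$ have the same $H^2$ and the same Picard group.
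\end{proof}

\section{The Hilbert scheme of points of an arbitrary threefold}

In this section $d=3$. We write $\vol=dx_1\wedge dx_2\wedge dx_3$ for the standard form on $\C^3$.

\subsection{The canonical Hodge module}

Let $B_n(X)$ be the space of pairs $(Z,\eta)$, where $Z\in\Hilb^n(X)$ and $\eta$ generates $K_X|_Z$. It is open in the vector bundle $K_X^{[n]}$, and maps onto $\Hilb^n(X)$ with connected fibers.

Let $U\subset X$ be affine and open. Choose a finite-dimensional subspace $G\subset\OO(U)$ which surjects onto $\bigoplus_i\OO_{p_i}/\mathfrak m_{p_i}^{n+1}$ for every set of at most $n$ points $p_i\in U$. The polynomials of large bounded degree in an affine embedding will do. Let
\[
F\subset\Hilb^n(U)\times G^3
\]
be the open set of pairs $(Z,g)$ such that $g\colon U\to\C^3$ is \'etale at the points of $Z$ and separates them. There are two maps
\begin{align*}
\tau\colon F&\to\Hilb^n(\C^3),&(Z,g)&\mapsto g(Z),\\
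q\colon F&\to B_n(U),&(Z,g)&\mapsto(Z,g^*\vol|_Z).
\end{align*}

\begin{lemma}\label{lem:charts}
The map $\tau$ is smooth of relative dimension $3\dim G$. The map $q$ is smooth and surjective, and its fibers are connected and simply connected.
\end{lemma}

\begin{proof}
The space $\Hilb^n(U)\times_{\cA_n}\Hilb^n(\C^3)$ is smooth over $\Hilb^n(\C^3)$, of relative dimension $3n$. It is open in the bundle $(\OO^{[n]})^{\oplus3}$ over $\Hilb^n(U)$, and $F$ maps to it by the restriction of a surjection of vector bundles. This proves the first claim.

Both $F$ and $B_n(U)$ are smooth over $\Hilb^n(U)$, so we may study $q$ over a fixed $Z$. Let $Z_1,\dots,Z_k$ be its connected components, and choose formal coordinates at each. Put $R=\C[[x_1,x_2,x_3]]$ and $\Gamma=\operatorname{Aut}(R/\mathfrak m^{n+1})$. Then $q$ factors as
\[
F_Z\to\operatorname{Conf}_k(\C^3)\times\Gamma^k\to\Gamma^k\to\big((R/\mathfrak m^n)^*\big)^k\to\prod_i\OO_{Z_i}^*.
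\]
The first map records the values and jets of $g$, and the third takes Jacobian determinants. The first and last maps are affine bundles. The ordered configuration space $\operatorname{Conf}_k(\C^3)$ is connected and simply connected.

The third map is an orbit map for the action of $\Gamma^k$ on jets of volume forms. This action is transitive, since a unit $v$ is the Jacobian of $(\int v\,dx_1,x_2,x_3)$. The stabilizer in $\Gamma$ is an extension of $\SL_3$ by a unipotent group. So each of the four maps is a smooth fiber bundle with connected and simply connected fibers.
\end{proof}

\begin{theorem}\label{thm:canonical}
For every smooth quasi-projective threefold $X$ and every $n$, there is a canonical Hodge module $\Psi_n$ on $B_n(X)$, equipped with isomorphisms
\begin{equation}\label{eq:defining}
q^*\Psi_n[-n]\cong\tau^*\Phi_n
\end{equation}
for all $(U,G)$ as above, compatible with enlarging $G$ and shrinking $U$. Analytically locally, the complex underlying $\Psi_n[-n]$ is the pullback of a sheaf of vanishing cycles on $\Hilb^n(X)$.
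\end{theorem}

\begin{proof}
The maps from $F$ to $\Hilb^n(\C^3)$ and to $\Hilb^n(U)$ are smooth of the same relative dimension. Hence the Euler characteristic of $\tau^*\Phi_n$ is the pullback of the Behrend function of $\Hilb^n(U)$. In particular it is constant on the fibers of $q$. By Lemmas~\ref{lem:descent} and~\ref{lem:charts}, there is a unique Hodge module on $B_n(U)$ with an isomorphism \eqref{eq:defining}.

If $G\subset G'$, the isomorphism for $G'$ restricts to one for $G$. By uniqueness the two modules are canonically identified, and these identifications are transitive. The same applies to restriction to a smaller affine open set. Every finite subscheme lies in an affine open set, so the modules glue to $\Psi_n$.

The Euler characteristic of $\Psi_n$ is constant on the fibers of $B_n(X)\to\Hilb^n(X)$. By Lemma~\ref{lem:descent}(1), near $(Z,\eta)$ the complex $\Psi_n[-n]$ is the pullback of a germ of perverse sheaf at $Z$. The isomorphism class of this germ is locally constant in $\eta$, hence constant. For $\eta=g^*\vol|_Z$, it is the pullback of $\Phi_n$ by the \'etale map $Z'\mapsto g(Z')$.
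\end{proof}

\subsection{Existence}

A nowhere vanishing algebraic three-form $\omega$ defines a section $\sigma_\omega\colon Z\mapsto(Z,\omega|_Z)$ of $B_n(X)$. We put
\[
\Phi_n(X,\omega)=\sigma_\omega^*\Psi_n[-n].
\]

\begin{theorem}\label{thm:sufficient}
The complex $\Phi_n(X,\omega)$ is a Hodge module of vanishing cycle type. If we assume only that $c_1(X)=0$ in $H^2(X,\Z)$, then $\Hilb^n(X)$ still carries a perverse sheaf of vanishing cycle type.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:canonical}, the pullback of $\Psi_n[-n]$ along any continuous section is a perverse sheaf of vanishing cycle type. This proves the first statement. For the second, let $\omega$ be a continuous trivialization of $K_X$. The pairs $(Z,\eta)$ with $\operatorname{Re}(\eta(x)/\omega(x))>0$ for all $x\in Z$ form an open subset of $K_X^{[n]}$ with nonempty convex fibers. A partition of unity gives a continuous section.
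\end{proof}

\begin{corollary}\label{cor:iff}
Let $X$ be a smooth projective variety of any dimension $d\geq3$, with $b_1(X)=0$, and let $n\geq4$. The following are equivalent.
\begin{enumerate}
\item $\Hilb^n(X)$ carries a perverse sheaf of vanishing cycle type.
\item $\Hilb^n(X)$ carries a Hodge module of vanishing cycle type.
\item $d=3$ and $K_X\cong\OO_X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Only (1)$\Rightarrow$(3) remains. By Theorem~\ref{thm:necessary}, $X$ is a threefold and $K_X$ is numerically trivial. Then $\chi(\OO_X)=c_1c_2/24=0$. Since $h^1(\OO_X)=0$, we get $h^0(K_X)=1+h^2(\OO_X)>0$. An effective numerically trivial divisor is zero.
\end{proof}

\begin{remark}\label{rem:torsion}
For a quasi-projective threefold with $H^2(X,\Z)$ torsion free and $n\geq4$, the same theorems show that a perverse sheaf of vanishing cycle type exists exactly when $c_1(X)=0$. If $c_1(X)$, respectively $K_X$, is nonzero torsion, we have proved the existence of a perverse sheaf, respectively a Hodge module, for $n=4$ but not for larger $n$.
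\end{remark}

\subsection{Recovering the volume form}

\begin{theorem}\label{thm:volume}
The Hodge modules $\Phi_4(X,\omega)$ and $\Phi_4(X,\omega')$ are isomorphic if and only if $\omega'/\omega$ is a root of unity. If $X$ is projective and $K_X\cong\OO_X$, then every Hodge module of vanishing cycle type on $\Hilb^4(X)$ which equals $\Q[12]$ on the smooth locus has the form $\Phi_4(X,\omega)$.
\end{theorem}

\begin{proof}
Put $T=\Hilb^4(X)$ and $B=B_4(X)$. By (d) and Lemma~\ref{lem:type}, $\Psi_4$ is a Pfaffian Hodge module on $B$. By Lemma~\ref{lem:biext} and \eqref{eq:absolute}, its two pullbacks to $B\times_TB$ differ by a rational power $\delta$ of a unit on the singular locus. This locus consists of triples $(x,\eta,\eta')$, where $\eta$ and $\eta'$ generate $K_X/\mathfrak m_x^2K_X$. For fixed $(x,\eta)$, the form $\eta'$ varies in $\C^*\times\C^3$. Since $\delta$ is trivial on the diagonal,
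\[
\delta=\big(\eta'(x)/\eta(x)\big)^\kappa\qquad\text{for some }\kappa\in\Q.
\]

The number $\kappa$ does not depend on $X$. Indeed, choose an affine open set $U$ with an \'etale map $g\colon U\to\C^3$. For $c\in\C^*$, the section of $B_4(U)$ defined by $c\,g^*\vol$ lifts to $F$ near $\Sigma$, by means of $(cg_1,g_2,g_3)$. By \eqref{eq:defining}, the resulting family of Hodge modules over $\C^*$ is pulled back from the corresponding family for $\C^3$. So $X$ and $\C^3$ give the same $\kappa$.

Suppose that $\kappa=0$, and take $X=\PP^3$. The pullbacks of $\Psi_4[-4]$ along Zariski local sections of $B\to T$ are then isomorphic on overlaps. By Lemma~\ref{lem:biext}, the isomorphisms are unique once we require them to be the identity on the smooth locus. They therefore glue, contradicting Theorem~\ref{thm:necessary}.

Thus $\kappa\neq0$. The two modules in the statement differ by $(\omega'/\omega)^\kappa\in\OO(X)^*\otimes\Q$, which is trivial exactly when $\omega'/\omega$ is a root of unity. If $X$ is projective, every element of $\OO(X)^*\otimes\Q=\C^*\otimes\Q$ has the form $c^\kappa$. Together with Lemma~\ref{lem:type}, this gives the last claim.
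\end{proof}

\begin{remark}
The sketch in \cite[\S3.4]{BBS} asserts that the three-step extension on $\Hilb^4(X)$ exists and is unique for simply connected $X$. We see that existence requires the Calabi--Yau hypothesis. Uniqueness holds for the underlying perverse sheaf, by Lemma~\ref{lem:biext}, but not for the Hodge module.
\end{remark}

\subsection{Cohomology}

We check that $\Phi_n(X,\omega)$ categorifies \eqref{eq:BBS}. This is a globalization of Davison's result; compare \cite[\S3.1]{To} for the BPS sheaves of zero-dimensional sheaves on $X$.

\begin{theorem}\label{thm:cohomology}
We have $\pi_*\Phi_n(X,\omega)[-3n]\cong\cS_n(X;W)$.
\end{theorem}

\begin{proof}
Let $K$ denote the left hand side. Given $(U,G)$, let $S\subset\Sym^n(U)\times G^3$ be the set of pairs $(\gamma,g)$ such that $g$ is \'etale at the points of the cycle $\gamma$, separates them, and satisfies $\operatorname{Re}(g^*\vol/\omega)>0$ at each of them. It is open in the analytic topology. Put $a(\gamma,g)=\gamma$ and $b(\gamma,g)=g(\gamma)$. As in Lemma~\ref{lem:charts}, the map $a$ is surjective with connected fibers.

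On the preimage of $S$ in $F$, the maps $q$ and $(Z,g)\mapsto\sigma_\omega(Z)$ are joined by a linear homotopy in the fibers of $B_n(U)$. Since $\Psi_n$ is locally constant along these fibers, its two pullbacks are isomorphic. Now \eqref{eq:defining}, proper base change and \eqref{eq:davison} give isomorphisms of complexes of sheaves
\[
a^*K\cong b^*\cS_n(\C^3;W)\cong a^*\cS_n(U;W).
\]
Hence $K$ is locally isomorphic to $\cS_n(X;W)$. In particular, its perverse cohomology sheaves are sums of intersection complexes of local systems on the strata. These local systems are those of $\cS_n(X;W)$, because the fundamental group of $a^{-1}(\Sym^n_\alpha(U))$ surjects onto that of $\Sym^n_\alpha(X)$.

It remains to compare Hodge structures. Given $\gamma$, choose $g$ so that $g^*\vol\equiv\omega$ modulo $\mathfrak m_x^n$ at each point $x$ of $\gamma$. The two forms then define the same section over the reduced fiber $\pi^{-1}(\gamma)$. So the stalk of $K$ at $\gamma$ is isomorphic, with its mixed Hodge structure, to a stalk of $\cS_n(\C^3;W)$. It is a sum of powers of $\LL$.

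As $K$ is locally split, the fibers of the local systems above are subquotients of these stalks. They therefore underlie variations of Tate type, of the same weights as in $\cS_n(X;W)$. Thus $K$ is pure and has the same cohomology modules as $\cS_n(X;W)$, which proves the theorem.
\end{proof}

\section{The virtual motive in all dimensions}

\subsection{Intersection cohomology of the principal component}

Let $d\geq2$ be arbitrary, and let $\pi$ also denote the Hilbert--Chow morphism of $H_n(X)$. By the decomposition theorem, $\pi_*I_{H_m(\C^d)}$ is a sum of shifted intersection complexes. By translation invariance, its part with strict support the small diagonal is $\Q_{\C^d}\otimes V_m$, for a pure graded Hodge structure $V_m$. The next statement follows the argument of \cite{GS}.

\begin{proposition}\label{prop:GS}
We have $\pi_*I_{H_n(X)}\cong\cS_n(X;V)$.
\end{proposition}

\begin{proof}
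Near a cycle $\sum n_ix_i$ with distinct $x_i$, the map $\pi$ is analytically a product of the maps $H_{n_i}(\C^d)\to\Sym^{n_i}(\C^d)$. Each factor can be translated separately. Hence the supports in the decomposition theorem are closures of strata $\Sym^n_\alpha(X)$, and the corresponding variations of Hodge structure are defined on the whole stratum.

An \'etale map from an open set $U\subset X$ to $\C^d$ identifies the variation on the small diagonal, over $U$, with the constant one $V_n$. It is then constant on $X$. For general $\alpha$, the addition map $\prod_i\Sym^{n_i}(X)\to\Sym^n(X)$ is \'etale where the supports are disjoint, and there it pulls $H_n(X)$ back to $\prod_iH_{n_i}(X)$, equivariantly for $G_\alpha$. By the K\"unneth formula, the variation on $\Sym^n_\alpha(X)$ is the one associated with the $G_\alpha$-module $\bigotimes_iV_{n_i}$.
\end{proof}

For $X=\C^d$ this gives $\IH^*(H_n(\C^d))=\bigoplus_\alpha(\bigotimes_iV_{n_i})^{G_\alpha}$. The summand indexed by $\alpha$ injects into the stalk of the corresponding complex at any point of $\Sym^n_\alpha(\C^d)$. We obtain the following description.
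\begin{itemize}
\item[($*$)] $V_n\subset\IH^*(H_n(\C^d))$ consists of the classes whose germ vanishes at a general point of each stratum $\Sym^n_\alpha(\C^d)$ with $\alpha\neq(n)$.
\end{itemize}

\subsection{The Gysin map}

Write $H=H_n(\C^d)$ and $c_i=c_i(\OO^{[n]})$. Let $\iota\colon Y\to H$ be the locus of subschemes on which the coordinate $x_d$ is constant. It is the zero locus of the section $x_d$ of the bundle $\OO^{[n]}/\OO$, which has rank $n-1$.

The subschemes in $H$ which are embedded by the projection to $\C^{d-1}$ form an open set. This open set is the total space of $\OO^{[n]}$ over $H_n(\C^{d-1})$, and $Y\cong H_n(\C^{d-1})\times\C$ is the subbundle of constants. Hence $\iota^*I_H=I_Y$ and $\iota^!I_H=I_Y\otimes\LL^{n-1}$. We get a Gysin map
\[
\iota_*\colon\IH^*(H_n(\C^{d-1}))\otimes\LL^{n-1}\to\IH^*(H),\qquad\iota_*\iota^*=c_{n-1}.
\]

\begin{proposition}\label{prop:gysin}
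The map $\iota_*$ is injective, and its image lies in $V_n$.
\end{proposition}

\begin{proof}
A general cycle of type $\alpha\neq(n)$ has points with different last coordinates. It lies outside $\pi(Y)$, so the second claim follows from ($*$).

Let $\C^*$ act on $\C^d$ with weights $(2,\dots,2,1)$. The limit of a subscheme $Z$, as it is contracted to the origin, is the spectrum of the associated graded ring of $\OO_Z$ for the increasing filtration by weight. The polynomials of weight at most one are spanned by $1$ and $x_d$. Since $Z\notin Y$ means that these two functions are independent in $\OO_Z$, the open set $H\setminus Y$ contains the limits of all its points.

The fixed locus of $H$ is projective, and on it the dimension of the weight one part of $\OO_Z$ is locally constant. So the fixed locus of $H\setminus Y$ is projective too. By Lemma~\ref{lem:pure} in the Appendix, $\IH^{j-1}(H\setminus Y)$ has weight $j-1$. On the other hand, $H^j(Y,\iota^!I_H)$ has weights at least $j$. The connecting map between them vanishes, so $\iota_*$ is injective.
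\end{proof}

\begin{corollary}\label{cor:chern}
For $d\geq1$, the monomials in $c_1,\dots,c_{n-1}$ with at most $d-1$ factors are linearly independent in $\IH^*(H_n(\C^d))$.
\end{corollary}

\begin{proof}
We use induction on $n+d$, the cases $n=1$ and $d=1$ being clear. Write a relation as $R_0+c_{n-1}R_1=0$, where $R_0$ does not involve $c_{n-1}$. Restrict it to the open set $H_{n-1}(D)\times D'$, for disjoint balls $D,D'\subset\C^d$. By Proposition~\ref{prop:GS}, this set has the intersection cohomology of $H_{n-1}(\C^d)$. On it we have $\OO^{[n]}=\OO^{[n-1]}\oplus\OO$, and $c_{n-1}=0$. By induction, $R_0$ is the zero polynomial.

Now $\iota_*\iota^*R_1=0$, so $R_1$ vanishes in $\IH^*(H_n(\C^{d-1}))$. Its monomials have at most $d-2$ factors, so it is also the zero polynomial.
\end{proof}

\begin{theorem}\label{thm:IH}
For every smooth quasi-projective $X$ of dimension $d\geq2$, the complex $\cS_n(X;W)$ is a direct summand of $\pi_*I_{H_n(X)}$. The corresponding submodules of the cohomology modules are canonical. In particular, the Hodge realization of the right hand side of \eqref{eq:BBS} is the class of a direct summand of $\bigoplus_n\IH^*_c(H_n(X))\,t^n$.
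\end{theorem}

\begin{proof}
Consider the classes
\[
c_{m-1}c_{\lambda_1}\cdots c_{\lambda_{d-2}},\qquad m-1\geq\lambda_1\geq\dots\geq\lambda_{d-2}\geq0.
\]
They lie in $V_m$ by Proposition~\ref{prop:gysin}, and they are independent by Corollary~\ref{cor:chern}. So they span a copy of $W_m$. It is a direct summand, since polarizable Hodge structures are semisimple. Now apply Proposition~\ref{prop:GS} and \eqref{eq:fock}. Neither the description ($*$) nor the Chern classes depend on local coordinates, so the submodules are canonical.
\end{proof}

\begin{remark}
For surfaces, $W_m$ is spanned by $c_{m-1}$, in agreement with Lehn's expression of Chern classes in terms of Nakajima operators \cite{Le}. For $X=\C^d$, the dimensions of our summands have the generating function $\prod_m(1-t^m)^{-\binom{m+d-3}{d-2}}$. This is MacMahon's guess for higher-dimensional partitions, whose appearance was noted in \cite[Rem.~3.6]{BBS}. Theorem~\ref{thm:IH} concerns Hodge structures; we make no claim in the Grothendieck ring of varieties.
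\end{remark}

\subsection{Other perverse sheaves}

The complex $\cS_n(X;W)$ lives on the symmetric product. We finish by showing that, in general, it is not the direct image of any perverse sheaf lifting the Behrend function. For a projective threefold $X$, put
\[
b^\vir_j=\dim H^j\big(\Sym^4(X),\cS_4(X;W)\big).
\]
These are the Betti numbers predicted by \eqref{eq:BBS} for four points.

\begin{theorem}\label{thm:numerical}
Let $X$ be a smooth projective threefold. Suppose that there is a perverse sheaf $P$ on $T=\Hilb^4(X)$ with pointwise Euler characteristic $\nu_T$, such that $\dim H^{j-12}(T,P)=b^\vir_j$ for $j=0,8,16$. Then $c_1(X)=0$ in $H^2(X,\Q)$.
\end{theorem}

\begin{proof}
Since $b_4(\Hilb^4(\C^2))=2$, Proposition~\ref{prop:gysin} shows that $V_4$ has dimension at least two in degree $10$, where $W_4$ has dimension one. Tensoring with $H^6(X)$ gives $\dim\IH^{16}(T)>b^\vir_{16}$. Both sequences of Betti numbers are symmetric about $12$, so also $\dim\IH^8(T)>b^\vir_8$.

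By (c), we have $\nu_T=1$ everywhere. Lemma~\ref{lem:descent}(1), applied to the map to a point, shows that $P$ restricts to $\cL[12]$ on $T\setminus\Sigma$, for a rank one local system $\cL$. So $P$ has one composition factor $\IC(\cL)$. The others are supported on $\Sigma=X$, and have cohomology only in degrees $-3,\dots,3$. Since $H^{-12}(T,P)\neq0$, the local system $\cL$ is trivial.

Choose $P_1\subset P_2\subset P$ with $P_2/P_1=\IC_T$. By (b), $\IC_T$ has Euler characteristic $3$ along $\Sigma$. So $P_1\oplus P/P_2$ has constant Euler characteristic $-2$ on $\Sigma$. It is therefore a local system of rank two, shifted by $3$.

If the extension $P_2$ splits, then $\IC_T$ is a subobject of $P$ with quotient supported on $\Sigma$, and $H^{-4}(T,P)=\IH^8(T)$. If $P/P_1$ splits, then $\IC_T$ is a quotient of $P$, and $H^4(T,P)=\IH^{16}(T)$. The inequalities above exclude both possibilities.

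Hence $P_1$ and $P/P_2$ both have rank one, and both extension classes are nonzero. By adjunction and \eqref{eq:stalks}, these classes identify $P_1$ with $L_-$ and $P/P_2$ with $L_+$. So $P$ is Pfaffian, and the theorem follows from Lemma~\ref{lem:biext} and Proposition~\ref{prop:obstruction}.
\end{proof}

\appendix
\section{Two technical lemmas}

The first lemma says that the cone $C$ has essentially only one presentation as a critical locus.

\begin{lemma}\label{lem:moser}
Let $f$ be a holomorphic function germ with $f(0)=0$, whose critical locus is isomorphic to the germ of $C\times\C^s$ at the origin. Then, in suitable coordinates, $f$ is the sum of the function $\Pf$ on $\C^{15}\times\C^s$ and a nondegenerate quadratic form in the remaining variables.
\end{lemma}

\begin{proof}
By the splitting lemma we may assume that $f\in\mathfrak m^3$. Minimal embeddings of a germ are unique up to isomorphism. So we may also assume that $f$ is defined on $\C^{15}\times\C^s$, and that its Jacobian ideal is the ideal $J$ generated by the Pl\"ucker quadrics.

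The cubic term of $f$ is nonzero and singular along $C\times\C^s$. It therefore vanishes on all secant lines of this variety, which fill the hypersurface $\Pf=0$. After rescaling, $f=\Pf+h$ with $h\in\mathfrak m^4$. The ideal $J$ is radical and generated by quadrics, so
\[
h\in J\cap\mathfrak m^4=\mathfrak m^2J,\qquad\partial_ih\in J\cap\mathfrak m^3=\mathfrak mJ.
\]
By Nakayama's lemma, the partial derivatives of $f_t=\Pf+th$ generate $J$, locally in the parameter $t\in\C$. Thus, locally in $t$, there are holomorphic vector fields $v_t$ vanishing at the origin with $v_t(f_t)=-h$. Their flows trivialize the family $f_t$, so $f_1$ is equivalent to $f_0$.
\end{proof}

The second lemma is a standard consequence of hyperbolic localization. Its hypothesis is called circle compactness in \cite{BBS}.

\begin{lemma}\label{lem:pure}
Let $M$ be an irreducible quasi-projective variety with a linearized $\C^*$-action. Suppose that the fixed locus is projective, and that $\lim_{\lambda\to0}\lambda x$ exists in $M$ for all $x\in M$. Then $\IH^j(M)$ is pure of weight $j$.
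\end{lemma}

\begin{proof}
We may replace $M$ by its normalization. Embed it equivariantly in a projective space, and let $M_a$ be its intersections with the fixed linear subspaces. Let $g_\pm\colon M_a^\pm\to M$ be the attracting and repelling sets of $M_a$, with limit maps $p_\pm\colon M_a^\pm\to M_a$. Ordered by weight, the sets $M_a^+$ are the successive differences of a filtration of $M$ by closed subsets.

Braden's theorem \cite{Br} gives $p_{+*}g_+^!I_M\cong p_{-!}g_-^*I_M$. The comparison map is built from adjunctions, so this is an isomorphism of complexes of Hodge modules. The functor on the left does not lower weights, and the one on the right does not raise them. Hence the complex is pure. Since $M_a$ is projective, $H^j(M_a^+,g_+^!I_M)$ has weight $j$. The long exact sequences of the filtration express $\IH^j(M)$ as an iterated extension of subquotients of these groups.
\end{proof}

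\end{document}
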